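\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title[Strong unique continuation for the Pauli Hamiltonian]{Strong unique continuation for the many-body Pauli Hamiltonian with critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
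\begin{abstract}
A solution of the three-dimensional $N$-body Pauli equation which vanishes to infinite order at one point is shown to be zero, as soon as the magnetic potential is in $L^3\loc(\R^3)$ and the other potentials are in $L^{3/2}\loc(\R^3)$. Together with the analogous statements in dimensions one and two, this proves a conjecture of Garrigue for $d\le 3$. For $d\ge4$ we reach the conjectured exponent $d/2$ for the multiplicative potentials, and every exponent $q>d$ for the magnetic potential. The proof rests on a Carleman estimate whose weight is adapted to the potentials.
\end{abstract}
\maketitle

The Hohenberg-Kohn theorem~\cite{HK}, on which Density Functional Theory is built, says that the ground state density of $N$ electrons determines the external potential. Lieb~\cite{Lieb} pointed out that its proof needs a unique continuation property (UCP) for many-body Hamiltonians. This paper is about the \emph{strong} UCP, which forbids a nonzero solution to vanish to infinite order even at a single point, in presence of a rough magnetic potential.

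For one particle in $\R^d$, $d\ge3$, the model problem is $|\Delta u|\le V|u|+W|\nabla u|$. When $W=0$, Jerison and Kenig~\cite{JK} obtained the strong UCP for $V\in L^{d/2}\loc$. The gradient term is harder. For $W\in L^d\loc$, Wolff proved unique continuation from open sets in all dimensions~\cite{W92}. With $V=0$, he showed that the strong UCP holds if $d\le4$~\cite{W90} and fails if $d\ge5$~\cite{W94}. The theorem of Koch and Tataru~\cite{KT01} gives the strong UCP for $V\in L^{d/2}\loc$ and $W\in L^q\loc$, $q>d$.

Applied in $\R^{dN}$, these theorems require exponents which grow with $N$. Conditions independent of $N$ go back to Georgescu~\cite{Geo} and Schechter and Simon~\cite{SS} for solutions vanishing on an open set, and magnetic fields were included in~\cite{LBP}, under assumptions involving derivatives of the potentials. Garrigue~\cite{G1,G2} proved the strong UCP for the Pauli Hamiltonian with $v,w,B,\operatorname{div}A\in L^p\loc(\R^d)$ and $A\in L^q\loc(\R^d)$, where $p>\max(2d/3,2)$ and $q>2d$. In a recent work on the Pauli-Fierz model with Coulomb interaction, Csirik~\cite{Cs} allows $q=6$ in dimension three, with $p>2$ and away from collisions. Following Simon~\cite[Section C.9]{Si}, Garrigue conjectured in~\cite{G2} that one can take $q=2p$ and
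\begin{equation}\label{p}
p=d/2\ \text{ if } d\ge3,\qquad 1<p<\infty\ \text{ if } d=2,\qquad p=1\ \text{ if } d=1.
\end{equation}

We prove this conjecture for $d\le3$ and all $N$. In the physical dimension, the conditions $p>2$, $q>6$ thus become $p=3/2$, $q=3$, and nothing is asked of $\operatorname{div}A$. For $d\ge4$ we obtain $p=d/2$ and all $q>d$. The endpoint $q=d\ge4$ is not settled here for the Pauli operator. For the more general inequality that we treat, it is false when $d\ge5$, by~\cite{W94}.

The difficulty specific to several particles is that a singular point of $A$ becomes a singular affine subspace of $\R^{dN}$. It crosses many dyadic shells around the point of vanishing, so the critical norms on these shells need not be summable. We measure instead how much convexity a Carleman weight must have in order to absorb the potentials at a given frequency, and we show that these costs are summable over the frequencies.

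Several ideas are borrowed. Gaussian weights reduce Carleman estimates for the heat operator to the harmonic oscillator, as in the works of Escauriaza and Vega~\cite{E,EV}. We apply this to a stationary solution, because the oscillator splits along every orthogonal decomposition of $\R^{dN}$. Norms carrying half a power of the conjugated operator come from Haberman and Tataru~\cite{HT}, and were combined with convex weights by Caro and Rogers~\cite{CR}. Choosing the weight according to the solution is due to Wolff~\cite{W90,W92}, and putting convexity at the scales where the coefficients need it is an idea of~\cite{KT01}. The local analysis uses the bounds of Koch and Tataru on Hermite functions~\cite{KT05}.

\section{Main results}

Let $\cP$ be a finite set of linear maps $\pi:\R^n\to\R^d$ with $\pi\pi^*=1$. For a function $G$ on $\R^d$ we write $\wt G(x)=\sum_{\pi\in\cP}G(\pi x)$. The letters $V,W$ denote nonnegative functions on $\R^d$. When $d=3$ we also consider the operator
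\[
\cF u=\sum_{\pi\in\cP}\sum_{i=1}^3\Big(F_{\pi,i}(\pi x)\,(\pi\nabla)_iu+(\pi\nabla)_i\big(F'_{\pi,i}(\pi x)u\big)\Big),
\]
whose coefficients are complex $m\times m$ matrices, and we put $F=\sum_{\pi,i}(|F_{\pi,i}|+|F'_{\pi,i}|)$. When $d\ne3$ we set $\cF=0$ and $F=0$. The exponent $p$ is always as in \eqref{p}, and
\begin{equation}\label{q}
d<q<\infty,\qquad q\ge2,\qquad \alpha:=1-d/q .
\end{equation}
We write $\|\cdot\|_r$ for the norm of $L^r$, $\|\cdot\|$ for that of $L^2$, and $B_r$ for the ball of radius $r$ centered at the origin.

\subsection{Carleman estimates with a cost}

Fix a dyadic grid of $\R$, that is, the family of intervals $h2^i[l,l+1[$, $i,l\in\mathbb Z$, for some $h>0$. For $J$ in the grid, let $T_J$ be the set of $z\in\R^d$ having at least one coordinate in $J$. For $d\ge3$ and $\lambda>0$ we define
\[
b_\lambda(J)=\inf\Big\{|J|^2\|V_1\|_\infty+\|V_2\|_{d/2}+\lambda\|V_3\|_{d/3}+|J|\,\|F_1\|_\infty+\lambda^{1/2}\|F_2\|_2\Big\},
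\]
the infimum being over all decompositions $V\one_{T_J}=V_1+V_2+V_3$ and $F\one_{T_J}=F_1+F_2$ into nonnegative functions, and then
\[
\omega_\lambda(J)=\one_{|J|\ge1/\lambda}\,\min\big(1,b_\lambda(J)\big)^{d+1},\qquad \Sigma(\lambda)=\sum_J\frac{\omega_\lambda(J)}{|J|}.
\]
For $d\le2$ we set $\omega_\lambda=0$ and $\Sigma=0$. Our Carleman inequality involves an additional variable $s\in\R$. We put
\[
\cL=\partial_s-e^{-2s}\Delta,\qquad \Phi_{\xi,\tau}(s,x)=\Big(\tau+\frac n2\Big)s-\frac{e^{2s}|x-\xi|^2}4,
\]
where $\Delta$, like $\nabla$, acts on $x\in\R^n$ only.

\begin{theorem}[Carleman inequality]\label{carl}
Let $L\ge1$. There are $\ep,c\in\,]0,1[$ and $C,\Lambda_0\ge2$, depending only on $n,m,\cP,p,q,L$, with the following property. Let $\Lambda\ge\Lambda_0$, assume that $F^2\le V$ and $\|V\|_p\le1$, and that the cost
\[
\cK:=\Lambda\,\Sigma(\Lambda)+\Lambda\big(\Lambda\|W\|_q\big)^{q/d}
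\]
is at most $c\Lambda^2$. Let $g\in H^1(\R^{1+n},\C^m)$ be supported in $\cD=\{|s|\le L,\ |x|\le L\Lambda\}$ and satisfy
\begin{equation}\label{ineqg}
\big|\cL g-\ep e^{-2s}\cF g\big|\le f+\ep e^{-2s}\big(\wt V|g|+\wt W|\nabla g|\big),
\end{equation}
with $0\le f\in L^2(\cD)$. Then for every $\tau\in(\N+\frac12)\cap[\Lambda^2,2\Lambda^2]$,
\[
\|e^{\Phi_{0,\tau}}g\|\le C(\cK)\,\|e^{\Phi_{0,\tau}}f\|,\qquad
C(\cK)=\begin{cases}4&\text{if }\cK\le1,\\ e^{C\cK}&\text{if }\cK>1.\end{cases}
\]
\end{theorem}

In \eqref{ineqg} and in similar inequalities, the distribution on the left is understood to be a locally integrable function. The next statement says that the costs of all scales can be added.

\begin{proposition}[Total cost]\label{cost}
Let $d\ge3$, $F^2\le V$, and $\lambda_j=\lambda_0e^j$ with $\lambda_0>0$. Then
\[
\sum_{j\ge0}\frac{\Sigma(\lambda_j)}{\lambda_j}\le C_d\,\|V\|_{d/2}^{d/2}.
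\]
\end{proposition}

Both results are proved in Section~\ref{seccarl}.

\subsection{Unique continuation properties}

A function $u$ vanishes to infinite order at $x_0$ if $\int_{|x-x_0|<r}|u|^2=O(r^k)$ as $r\to0$, for every $k$.

\begin{theorem}[Strong UCP for many-body systems]\label{sucp}
Let $V\in L^p\loc(\R^d)$ and $W\in L^q\loc(\R^d)$, with $p,q$ as in \eqref{p} and \eqref{q}. If $d=3$, let $F\in L^3\loc(\R^3)$. Let $\Omega\subset\R^n$ be open and connected, and let $u\in H^1\loc(\Omega,\C^m)$ satisfy
\[
|\Delta u+\cF u|\le\wt V|u|+\wt W|\nabla u| .
\]
If $u$ vanishes to infinite order at a point of $\Omega$, or on a set of positive measure, then $u=0$.
\end{theorem}

For $d\ge3$, the functions $\exp(-|x|^{-\delta})$ with small $\delta>0$ show that no exponent below $d/2$ is allowed for $V$, and none below $d$ for the first order terms.

The $N$-body Pauli Hamiltonian is
\[
H^N(v,A,B)=\sum_{l=1}^N\Big(\big(-i\nabla_l+A(x_l)\big)^2+\sigma_l\cdot B(x_l)+v(x_l)\Big)+\sum_{1\le k<l\le N}w(x_k-x_l),
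\]
where $\sigma_l$ is the vector of spin matrices of particle $l$. As in~\cite{G2}, no relation between $A$ and $B$ is imposed.

\begin{corollary}[Strong UCP for the Pauli Hamiltonian]\label{pauli}
Let $v,w,|B|\in L^p\loc(\R^d)$ with $p$ as in \eqref{p}. Let $A\in L^r\loc(\R^d,\R^d)$, where
\[
r=2\ \text{ if }d=1,\qquad r=3\ \text{ if }d=3,\qquad r>d\ \text{ otherwise}.
\]
Let $\Psi\in H^1\loc(\R^{dN},\C^m)$ be a weak solution of $H^N(v,A,B)\Psi=0$. If $\Psi$ vanishes to infinite order at a point, or on a set of positive measure, then $\Psi=0$.

For $d=3$, the same holds with the kinetic energy $\big(\sigma_l\cdot(-i\nabla_l+A(x_l))\big)^2$, with no assumption on $\operatorname{curl}A$.
\end{corollary}

The point of vanishing is arbitrary, and may be a collision. For $d\le3$ these are exactly the exponents conjectured in~\cite{G2}.

\section{Proofs of the Carleman estimates}\label{seccarl}

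Implicit constants depend only on $n,m,\cP,p,q,L$. We fix $\beta\in C_c^\infty(]-2,2[)$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$, and we put $\beta_L(s)=\beta(s/(L+1))$.

\subsection{Proof of Proposition~\ref{cost}}

Let $0<t<1$ and $|J|\ge1/\lambda_j$. On $T_J$, cut $V$ at the heights $t|J|^{-2}$ and $\lambda_j^2$, and cut $F$ at the height $t/|J|$. If $b_{\lambda_j}(J)>5t$, then one of the following holds:
\begin{gather*}
\int_{T_J}V^{d/2}\one_{t|J|^{-2}<V\le\lambda_j^2}>t^{d/2},\qquad
\lambda_j^{d/3}\int_{T_J}V^{d/3}\one_{V>\lambda_j^2}>t^{d/3},\\
\lambda_j\int_{T_J}F^2\one_{F>t/|J|}>t^2 .
\end{gather*}
In each case we sum $(\lambda_j|J|)^{-1}$ over the pairs $(j,J)$ concerned. A point lies in at most $d$ sets $T_J$ with a given $|J|$, and all the series below are geometric. In the first two cases we sum first over $J$, and get at most a constant times
\[
t^{-\frac{d+1}2}\int V^{\frac{d+1}2}\sum_{\lambda_j^2\ge V}\lambda_j^{-1}+t^{-\frac d3}\int V^{\frac d3}\sum_{\lambda_j^2<V}\lambda_j^{\frac d3}\lesssim t^{-d}\int V^{d/2}.
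\]
The third case occurs only for $d=3$. There we sum first over $j$, and get at most a constant times
\[
t^{-2}\sum_J\frac1{|J|}\int_{T_J}F^2\one_{F>t/|J|}\lesssim t^{-3}\int F^3\le t^{-3}\int V^{3/2}.
\]
We conclude with $\min(1,b)^{d+1}\lesssim\int_0^1t^d\one_{b>5t}\,dt$. \qed

\subsection{Spectral clusters of the harmonic oscillator}

Let $H'=-\Delta_y+|y|^2/4-d/2$ on $L^2(\R^d)$, whose spectrum is $\N$. We use two known facts. By Mehler's formula, $e^{-itH'}$ has the kernel
\begin{equation}\label{mehler}
c(t)\exp\Big(i\,\frac{(|y|^2+|y'|^2)\cos t-2y\cdot y'}{4\sin t}\Big),\qquad |c(t)|=c_d|\sin t|^{-d/2}.
\end{equation}
By \cite[Corollary 3.2 and Theorem 3(a)]{KT05}, if $d\ge3$, $H'h=kh$ and $\|h\|=1$, then
\begin{gather}
\|h\|_{2d/(d-2)}\lesssim1,\qquad \|h\|_{2d/(d-3)}\lesssim(1+k)^{1/4},\label{kt1}\\
\|h\|_{L^4(|y|^2\le k)}\lesssim(1+k)^{-1/8}\quad\text{if }d=3.\label{kt2}
\end{gather}

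For $E\in\R$, consider the normal operator $P'=\partial_s+H'-E$ on $L^2(\R^{1+d})$. For $G\ge0$ on $\R^d$ and a fixed $\xi'\in\R^d$ we write
\[
[G]_\vp=\int_{|s|\le L+1}\int_{\R^d}G(\xi'+e^{-s}y)\,|\vp(s,y)|^2\,dy\,ds .
\]

\begin{lemma}[Cluster estimates]\label{cluster}
Let $\nu\ge1/2$ and $\vp=\one(|P'|\le\nu)\vp$. Uniformly in $E$ and $\xi'$,
\begin{enumerate}
\item[(a)] $[G]_\vp\lesssim_r\nu^{d/2r}\|G\|_r\|\vp\|^2$ if $r>d/2$ and $r\ge1$, or if $r=d/2$ and $d\ge3$;
\item[(b)] $[G]_\vp\lesssim(|E|+\nu)^{1/2}\nu\,\|G\|_{d/3}\|\vp\|^2$ if $d\ge3$;
\item[(c)] $[G]_\vp\lesssim E^{-1/4}\nu\,\|G\|_2\|\vp\|^2$ if $d=3$ and $E\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $s$, the function $\vp(s)$ is a sum of $O(\nu)$ eigenfunctions with distinct eigenvalues. Hence \eqref{kt1} and the Cauchy-Schwarz inequality give (b), and (a) for $r=d/2$. Next, if $\|Te^{itH'}T^*\|\le|\sin t|^{-\gamma}$ with $0\le\gamma<1$, then by Fourier inversion
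\begin{equation}\label{tt}
\Big\|T\beta\Big(\frac{H'-E}\nu\Big)T^*\Big\|\lesssim\nu\int|\widehat\beta(\nu t)|\,|\sin t|^{-\gamma}dt\lesssim_\gamma\nu^\gamma .
\end{equation}
By \eqref{mehler} and interpolation, $\|G^{1/2}e^{itH'}G^{1/2}\|\lesssim\|G\|_r|\sin t|^{-d/2r}$. This gives the rest of (a).

For (c), we translate $G$ so that $\xi'=0$. If $\nu\ge E/2$ we apply (a) with $r=2$. If $\nu<E/2$, the region $|y|^2\le E/2$ is covered by \eqref{kt2}. It remains to show that a shell $\rho\le|y|\le2\rho$ contributes $O(\rho^{-1/2}\nu\|G\|_2\|\vp\|^2)$, because this can be summed over $\rho=2^i(E/2)^{1/2}$, $i\ge0$. Here we use that the potential moves radially with $s$.

Write $y=r\hat y$ with $|\hat y|=1$, and cut the shell into a bounded number of sectors on which $\hat y\cdot\hat y'\ge1/2$. For fixed $\hat y,\hat y'$, the kernel \eqref{mehler} is, up to unimodular factors, a multiple of a Fourier kernel in $(r,r')$. By Plancherel's theorem, the compression of $e^{itH'}$ to a sector maps $L^1(\mathbb S^2,L^2(r^2dr))$ to $L^\infty(\mathbb S^2,L^2(r^2dr))$ with norm $O(\rho^2|\sin t|^{-1})$. Interpolating with the $L^2$ bound, it maps $L^{4/3}L^2$ to $L^4L^2$ with norm $O(\rho|\sin t|^{-1/2})$. By \eqref{tt}, for $G^\sharp\ge0$ on $\mathbb S^2$ and $h=\one(|H'-E|\le\nu)h$,
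\begin{equation}\label{ang}
\int_{\rho\le|y|\le2\rho}G^\sharp(\hat y)|h(y)|^2dy\lesssim\rho\,\nu^{1/2}\|G^\sharp\|_{L^2(\mathbb S^2)}\|h\|^2 .
\end{equation}
Take $G^\sharp(\hat y)^2=\int_0^\infty G(r\hat y)^2r^2dr$, so that $\|G^\sharp\|_{L^2(\mathbb S^2)}=\|G\|_2$. In the shell we have $\int_{|s|\le L+1}G(e^{-s}y)^2ds\lesssim\rho^{-3}G^\sharp(\hat y)^2$. On an interval $I$ of length $1/\nu$, the Cauchy-Schwarz inequality and the Sobolev inequality in $s$ therefore give
\[
\int_{I\cap\{|s|\le L+1\}}G(e^{-s}y)|\vp|^2ds\lesssim\nu^{-\frac12}\rho^{-\frac32}G^\sharp(\hat y)\int_I\big(\nu|\vp|^2+\nu^{-1}|\partial_s\vp|^2\big)ds .
\]
We sum over $I$, apply \eqref{ang} to $\vp(s)$ and $\partial_s\vp(s)$, and use $\|\partial_s\vp\|\le\nu\|\vp\|$.
\end{proof}

Let now $d\ge3$, $E\ge1$ and $1/2\le\nu\le E$, and let $\vp$ be any function in the domain of $P'$. We split it into the parts where $|P'|\le\nu$ and where $2^{i-1}\nu<|P'|\le2^i\nu$, $i\ge1$. The lemma and the triangle inequality give
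\begin{equation}\label{cluster2}
[G]_\vp\lesssim\min\Big(\frac{\|G\|_\infty}\nu,\ \|G\|_{\frac d2},\ E^{\frac12}\|G\|_{\frac d3},\ E^{-\frac14}\|G\|_2\Big)\Big(\nu\|\vp\|^2+\frac{\|P'\vp\|^2}\nu\Big),
\end{equation}
where the last entry of the minimum is present only if $d=3$. All these bounds extend to functions with values in a Hilbert space, by summing over an orthonormal basis.

\subsection{Cells and local norms}

We place ourselves under the assumptions of Theorem~\ref{carl} and put $K=\max(1,\cK)\le\Lambda^2$. The potentials define a length
\[
\ell(r)=\min\Big\{\Lambda K^{-1/2},\ \inf_J\Big(\frac{|J|}{\omega_\Lambda(J)}+\operatorname{dist}(r,J)\Big)\Big\},\qquad r\in\R .
\]
This function is $1$-Lipschitz. The inverse square of the term indexed by $J$ has integral at most $3\omega_\Lambda(J)/|J|$, and $\Sigma(\Lambda)\le K/\Lambda$. Hence
\begin{equation}\label{ell}
\frac\Lambda K\le\ell\le\frac\Lambda{K^{1/2}},\qquad\int_{|r|\le2L\Lambda}\ell^{-2}\lesssim\frac K\Lambda,\qquad\omega_\Lambda(J)\le\frac{|J|}{\ell(r)}\ \text{ for }r\in J.
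\end{equation}

Let $\cE$ be the set of unit vectors formed by the canonical basis of $\R^n$ and the rows of the maps $\pi\in\cP$. For $Y=(s_0,x_0)\in\cD$ we put
\[
\ell_e=\ell(e\cdot x_0),\qquad\mu=K^{1/2}+\sum_{e\in\cE}\ell_e^{-2},\qquad|(t,h)|_Y=\max\Big(K^{1/2}|t|,\ \max_{e\in\cE}\frac{|e\cdot h|}{\ell_e}\Big),
\]
and we define the cells $C_Y(t)=\{Y':|Y'-Y|_Y\le t\}$. On $C_Y(3/4)$ we have $\ell(e\cdot x)\approx\ell_e$. A real smooth function $\chi(s,x)$ supported in $C_Y(1/2)$ is called \emph{adapted} to $Y$ if
\[
|\chi|\lesssim1,\qquad|\partial_s\chi|+|\Delta\chi|\lesssim\mu,\qquad\nabla\chi=\sum_{e\in\cE}\chi_e\,e\ \text{ with }|\chi_e|\lesssim\ell_e^{-1}.
\]
For $t\le1/4$, the function
\[
\chi_{Y,t}=\beta\Big(\frac{K^{1/2}(s-s_0)}t\Big)\prod_{e\in\cE}\beta\Big(\frac{e\cdot(x-x_0)}{t\ell_e}\Big)
\]
equals $1$ on $C_Y(t)$, is supported in $C_Y(2t)$, and $t^2\chi_{Y,t}$ is adapted to $Y$.

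Let $\xi\in\R^n$ and $\tau'\in\N+\frac12$ with $\tau'\le3\Lambda^2$. The estimates of this subsection and of the next one are uniform in $Y,\xi,\tau'$. We define
\begin{gather*}
(Ug)(s,y)=e^{\tau's-|y|^2/4}g(s,\xi+e^{-s}y),\\
a=\nabla_y+\frac y2,\qquad H=a^*\cdot a,\qquad P=\partial_s+H-\tau',
\end{gather*}
and $a_e=e\cdot a$. A direct computation gives
\begin{equation}\label{conj}
\|Ug\|=\|e^{\Phi_{\xi,\tau'}}g\|,\qquad U\cL=PU,\qquad U\nabla=e^saU .
\end{equation}
Functions of $(s,x)$ act on functions of $(s,y)$ by multiplication, through $x=\xi+e^{-s}y$. Their derivatives are always taken in the variables $(s,x)$, so that
\begin{equation}\label{comm}
[P,\chi]=(\cL\chi)-2e^{-s}\nabla\chi\cdot a .
\end{equation}
The operator $P$ is normal and $|P|\ge1/2$. It commutes with the positive operator $M$ defined by
\[
M^2=\mu^2+\sum_{e\in\cE}\ell_e^{-2}a_e^*a_e .
\]
We put $Q=(|P|^2+M^2)^{1/2}$, and denote by $X^b$ the Hilbert space with norm $\|Q^b\vp\|$. These spaces form an interpolation scale, in which $X^{-b}$ is dual to $X^b$ and test functions are dense. Compactly supported $H^1$ functions belong to $X^{1/2}$.

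\begin{lemma}[Local estimate]\label{local}
(i) If $\chi$ is adapted to $Y$, then $\chi$ is bounded on $X^b$ for $|b|\le1$, and $[P,\chi]$ is bounded from $X^{1/2}$ to $X^{-1/2}$.

(ii) If $\vp\in X^{1/2}$ is supported in $C_Y(1/4)$, then $\|\vp\|_{X^{1/2}}\lesssim\|P\vp\|_{X^{-1/2}}$.
\end{lemma}

\begin{proof}
(i) Let $\one_C$ be the indicator function of $C_Y(1/2)$. By \eqref{comm} and $\ell_e^{-1}\ell_{e'}^{-1}\le\mu$,
\begin{equation}\label{leib}
\|\chi\vp\|_{X^1}+\|[P,\chi]\vp\|\lesssim\|P\vp\|+\mu\|\one_C\vp\|+\sum_e\ell_e^{-1}\|\one_Ca_e\vp\|\lesssim\|\vp\|_{X^1}.
\end{equation}
The adjoint of $[P,\chi]$ is also bounded from $X^1$ to $X^0$. Indeed $(\nabla\chi\cdot a)^*=\nabla\chi\cdot a^*-e^{-s}\Delta\chi$, $\|a_e^*\vp\|^2=\|a_e\vp\|^2+\|\vp\|^2$, and $\ell_e^{-1}\le\mu$. Duality and interpolation give (i).

(ii) Let $0<\delta<1$. We first show that
\begin{equation}\label{small}
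\|P\vp\|\le\delta\|M\vp\|\quad\Longrightarrow\quad\|\chi\vp\|_{X^1}\lesssim\delta^{1/6}\|\vp\|_{X^1},
\end{equation}
where $\chi=\chi_{Y,1/4}$. By density we may assume that $\vp$ is a test function with $\|M\vp\|=1$ and $\|P\vp\|\le2\delta$. Then $\|\vp\|\le4\delta$. Fix $e$, put $R=\delta^{-1/3}$ and $\zeta=\beta_L(s)\tanh\big(e\cdot(x-x_0)/R\ell_e\big)$, and let a prime denote $e\cdot\nabla$. From $[P,a_e^*]=a_e^*$ and \eqref{comm} we obtain
\[
2\int e^{-s}\zeta'|a_e\vp|^2=\big\langle a_e\vp,(\zeta+\partial_s\zeta-e^{-2s}\zeta'')\vp\big\rangle-\langle P^*\vp,a_e^*\zeta\vp\rangle+\langle\zeta a_e\vp,P\vp\rangle .
\]
Here $\|a_e\vp\|+\|a_e^*\zeta\vp\|\lesssim\ell_e$, $0\le\zeta'\le1/R\ell_e$ and $|\zeta''|\le2\zeta'/R\ell_e$. We absorb the term containing $\zeta''$ by the Cauchy-Schwarz inequality, and get
\[
\int\zeta'|a_e\vp|^2\lesssim\delta\ell_e+(R\ell_e)^{-3}\|\vp\|^2\lesssim\delta\ell_e .
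\]
On the slab $S=\{|s|\le L+1,\ |e\cdot(x-x_0)|\le2R\ell_e\}$ we have $\zeta'\gtrsim1/R\ell_e$. Therefore $\ell_e^{-1}\|\one_Sa_e\vp\|\lesssim\delta^{1/3}$.

In one variable, $\|h\|_\infty^2\le\|h\|\|h'\|$ and $\|h'\|^2\le\|h'+yh/2\|^2+\|h\|^2$. We apply this in the direction $e$ to $\beta\big(e\cdot(x-x_0)/R\ell_e\big)\vp$, and integrate over the other variables. Using $\|\vp\|\le\min(\ell_e^2,4\delta)$, we find
\[
\ell_e^{-4}\|\one_C\vp\|^2\lesssim\ell_e^{-3}\|\vp\|\Big(\|\one_Sa_e\vp\|+\frac{\|\vp\|}{R\ell_e}+\|\vp\|\Big)\lesssim\delta^{1/3}.
\]
Similarly $K\|\one_C\vp\|^2\lesssim K^{1/2}\|\vp\|\|\partial_s\vp\|\lesssim\delta$. Now \eqref{small} follows from \eqref{leib}.

Let $\Pi=\one(|P|\le\delta M)$. The operator $\chi\Pi$ has norm $O(\delta^{1/6})$ on $X^1$ and $O(1)$ on $X^{-1}$, hence $O(\delta^{1/24})$ on $X^{-1/2}$. We fix $\delta$ so that its adjoint $\Pi\chi$ has norm at most $1/2$ on $X^{1/2}$. On the range of $1-\Pi$ we have $Q\le2\delta^{-1}|P|$. Thus, if $\vp=\chi\vp$,
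\[
\|\vp\|_{X^{1/2}}\le\|\Pi\chi\vp\|_{X^{1/2}}+\|(1-\Pi)\vp\|_{X^{1/2}}\le\tfrac12\|\vp\|_{X^{1/2}}+2\delta^{-1}\|P\vp\|_{X^{-1/2}}.\qedhere
\]
\end{proof}

\subsection{Bounds on the potentials}

\begin{lemma}[Potentials in the local norms]\label{pot}
Let $\pi\in\cP$, $G\in L^q(\R^d)$, and let $S\subset\R^d$ be measurable. With the $L^2$ norms on the left taken over $|s|\le L+1$,
\begin{align}
\|G(\pi x)\vp\|&\lesssim K^{-\alpha/4}\|G\|_q\|\vp\|_{X^{1/2}},\label{potG}\\
\|\one_S(\pi x)a\vp\|&\lesssim\min\big(\Lambda,1+\Lambda|S|^{1/q}\big)\|\vp\|_{X^{1/2}},\label{potS}\\
\|\one_{C_Y(1/2)}\wt V^{1/2}\vp\|&\lesssim\|\vp\|_{X^{1/2}}.\label{potV}
\end{align}
Moreover, if $g\in H^1$ is supported in $C_Y(1/2)$, then
\begin{equation}\label{potF}
\|Ue^{-2s}\cF g\|_{X^{-1/2}}\lesssim\|Ug\|_{X^{1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
We treat one map $\pi$ at a time. Let $e_1,\dots,e_d$ be its rows, and write $\ell_i=\ell_{e_i}$, $a_i=a_{e_i}$, $H_i=a_i^*a_i$ and $H'=\sum_iH_i$. The oscillator $H-H'$ in the remaining variables commutes with the $a_i$, the $a_i^*$ and all functions of $(s,\pi x)$. On its eigenspace with eigenvalue $l$, we have $P=P'$ with $E=\tau'-l\le3\Lambda^2$. So Lemma~\ref{cluster} applies there, with $\xi'=\pi\xi$.

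\emph{Subcritical terms.} By Lemma~\ref{cluster}(a) and a dyadic decomposition in $|P|$, for $r>d/2$, $r\ge1$ and $\nu\ge1$,
\[
[G]_\vp\lesssim_r\nu^{d/2r-1}\|G\|_r\big\langle\vp,(|P|+\nu)\vp\big\rangle .
\]
Applied to $|G|^2$ with $r=q/2$ and $\nu=K^{1/2}$, this gives \eqref{potG}. With $r=p$ it gives \eqref{potV} when $d\le2$. For \eqref{potS}, let $\vp_0=\one(H\le6\Lambda^2)\vp$. Then $\|a(\vp-\vp_0)\|\lesssim\|\vp\|_{X^{1/2}}$. Since $Pa=a(P-1)$, we also have $\|(|P|+1)^{1/2}a\vp_0\|\lesssim\Lambda\|\vp\|_{X^{1/2}}$. We conclude by applying the last display to $a\vp_0$, with $G=\one_S$, $r=q/2$ and $\nu=1$.

\emph{Critical terms.} Let $d\ge3$. We may replace $V$, $F$ and the coefficients of $\cF$ by their restrictions to the box $\{z:|z_i-e_i\cdot x_0|\le\ell_i/2\text{ for all }i\}$. Put
\[
Q'=|P|+\sum_{i=1}^d\ell_i^{-1}(H_i+1)^{1/2},\qquad\|\vp\|_*^2=\langle\vp,Q'\vp\rangle .
\]
The terms of $Q'$ commute with each other and with $H-H'$, and $Q'^2\lesssim Q^2$. The square root is operator monotone, so $\|\vp\|_*\lesssim\|\vp\|_{X^{1/2}}$. It is thus enough to prove \eqref{potV} and \eqref{potF} with the norm $\|\cdot\|_*$, on one eigenspace of $H-H'$. With $\kappa=(1+|E|)^{1/2}$, we claim that on this eigenspace
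\begin{equation}\label{claim}
[V+\kappa F]_\vp\lesssim\|\vp\|_*^2 .
\end{equation}
This contains \eqref{potV}. Let $c_0>0$ be a small dimensional constant. We split $\vp$ into its \emph{far} part, on which $Q'>c_0\kappa^2$, and its \emph{near} part, on which $Q'\le c_0\kappa^2$.

On the far part, $H'+\kappa^2\lesssim Q'$. Sobolev's inequality in $\R^d$ gives $[V]_\vp\lesssim\|\vp\|_*^2$, and then $\kappa[F]_\vp\le\kappa\|\vp\|[V]_\vp^{1/2}\lesssim\|\vp\|_*^2$.

If the near part is not zero, then $E\ge1$, $\kappa\le2\Lambda$, and $E/2\le H'\le3E/2$ on it. We decompose it into joint spectral pieces $\vp_{i,\nu}$, with $1\le i\le d$ and $\nu\ge1/2$ dyadic, on which $H_i\ge H'/d$ and $\nu/2<Q'\le\nu$. A nonzero piece has $c_1\kappa/\ell_i\le\nu\le2c_0\kappa^2$, where $c_1=(4d)^{-1/2}$. Let $h$ be the length of the grid in $]c_1\kappa/8\nu,\,c_1\kappa/4\nu]$. For $c_0$ small we have
\[
\nu\le E,\qquad 1/\Lambda\le2/\kappa\le h\le\ell_i/4 .
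\]
Consider the intervals $J$ of length $h$ which meet the $i$-th side of the box. By \eqref{ell}, $\omega_\Lambda(J)\le2h/\ell_i<1$, and so $b_\Lambda(J)\le(2h/\ell_i)^{1/(d+1)}$. Let $r_J$ be the center of $J$, and put $\vp_J=\beta_L(s)\beta\big((e_i\cdot x-r_J)/h\big)\vp_{i,\nu}$. We have $\|a_i\vp_{i,\nu}\|\lesssim\kappa\|\vp_{i,\nu}\|$ and $1+\kappa h^{-1}+h^{-2}\lesssim\nu$, so \eqref{comm} gives
\[
\sum_J\big(\nu\|\vp_J\|^2+\nu^{-1}\|P\vp_J\|^2\big)\lesssim\nu\|\vp_{i,\nu}\|^2\lesssim\|\vp\|_*^2 .
\]
On the slab $\{z_i\in J\}$ we apply \eqref{cluster2} to $\vp_J$ and to the five functions $V_1,V_2,V_3,\kappa F_1,\kappa F_2$ from the definition of $b_\Lambda(J)$. The factors which appear satisfy
\[
\nu^{-1}\lesssim h^2,\qquad E^{1/2}\lesssim\Lambda,\qquad\kappa\nu^{-1}\lesssim h,\qquad\kappa E^{-1/4}\lesssim\Lambda^{1/2}.
\]
Therefore
\[
[V+\kappa F]_{\vp_{i,\nu}}\lesssim\max_Jb_\Lambda(J)\,\|\vp\|_*^2\lesssim\Big(\frac\kappa{\nu\ell_i}\Big)^{\frac1{d+1}}\|\vp\|_*^2 .
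\]
The square roots are summable over $\nu\ge c_1\kappa/\ell_i$, which proves \eqref{claim}.

By \eqref{conj} and duality, \eqref{potF} reduces to the bound
\[
\int_{|s|\le L+1}F(\pi x)\,|\vp'|\,|a_i^\#\vp|\lesssim\|\vp'\|_*\|\vp\|_*,\qquad a_i^\#\in\{a_i,a_i^*\},
\]
for $\vp,\vp'$ in the same eigenspace of $H-H'$. If $\vp$ is far, the integral is at most $[V]_{\vp'}^{1/2}\|a_i^\#\vp\|\lesssim\|\vp'\|_*\|\vp\|_*$. If $\vp$ is near, then $\vp''=\kappa^{-1}a_i^\#\vp$ satisfies $\|\vp''\|_*\lesssim\|\vp\|_*$, because shifting $H_i$ by one changes $Q'$ at most by a factor $3$. The integral is then at most $[\kappa F]_{\vp'}^{1/2}[\kappa F]_{\vp''}^{1/2}$, and we use \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem~\ref{carl}}

\emph{The case $\cK\le1$.} Here $K=1$, $\ell\equiv\Lambda$ and $\Lambda\|W\|_q\le1$. We take $\xi=0$ and $\tau'=\tau$. The operator $Q$ does not depend on $Y$, and $Q\approx|P|$ because $M^2\lesssim1+H/\Lambda^2\lesssim|P|^2$. There is a partition of unity on $\cD$ made of a bounded number of adapted functions. So \eqref{ineqg} and Lemmas~\ref{local}(i) and~\ref{pot} give
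\[
\||P|^{1/2}Ug\|=\||P|^{-1/2}U\cL g\|\le\sqrt2\,\|Uf\|+C\ep\||P|^{1/2}Ug\| .
\]
If $C\ep\le1/2$, then $\|Ug\|\le\sqrt2\,\||P|^{1/2}Ug\|\le4\|Uf\|$.

From now on $K=\cK>1$.

\emph{The weight.} Let $\Gamma$ be a large constant. Implicit constants do not depend on it until it is fixed. We take $c=\Gamma^{-3}$, so that $K\le\Gamma^{-3}\Lambda^2$. Define $\psi$ by $\psi''=\ell^{-2}$ and $\psi(0)=\psi'(0)=0$. For a vector $k$ with $|k|\le K/\Lambda$, to be chosen at the end, put
\[
\Phi=\Phi_{0,\tau}+\Theta,\qquad\Theta(s,x)=\Gamma^2Ks^2+\Gamma\sum_{e\in\cE}\psi(e\cdot x)+k\cdot x .
\]
By \eqref{ell}, on $\cD$ we have $|\nabla\Theta|\lesssim\Gamma K/\Lambda$ and $|\Theta|+|\partial_s\Theta|\lesssim\Gamma^2K$.

For $Y=(s_0,x_0)\in\cD$, let $\xi=2e^{-2s_0}\nabla\Theta(Y)$. The function
\[
\Theta_Y=\Phi_{\xi,\tau}-\Phi_{0,\tau}=e^{2s}\big(x\cdot\xi/2-|\xi|^2/4\big)
\]
is affine in $x$, and $\nabla\Theta_Y(Y)=\nabla\Theta(Y)$. On $C_Y(1/2)$ it satisfies $|\partial_s\Theta_Y|+|\partial_s^2\Theta_Y|\lesssim\Gamma K$ and $|\partial_s\nabla\Theta_Y|\lesssim\Gamma K/\Lambda$. Choose a half-integer $\tau'$ at distance at most $1$ from $\tau+\partial_s(\Theta-\Theta_Y)(Y)$. For large $\Gamma$ we have $0<\tau'\le3\Lambda^2$. Let $\Phi_Y=\Phi_{\xi,\tau'}+c_Y$, where the constant $c_Y$ is such that $\Phi_Y(Y)=\Phi(Y)$.

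At $Y$, the function $\Phi-\Phi_Y$ and its gradient in $x$ vanish, and its derivative in $s$ is at most $1$ in absolute value. On $C_Y(1/2)$, its second derivative in the direction $(t,h)$ is
\[
2\Gamma^2Kt^2+\Gamma\sum_e\frac{(e\cdot h)^2}{\ell(e\cdot x)^2}+O\Big(\Gamma Kt^2+\frac{\Gamma K}\Lambda|t||h|\Big).
\]
By \eqref{ell}, the sum over $e$ is at least $K|h|^2/\Lambda^2$. Hence the error is at most half of the main terms if $\Gamma$ is large. By Taylor's formula, there are constants $c_2,C_2>0$ such that
\begin{equation}\label{osc}
c_2\Gamma|Y'-Y|_Y^2-1\le(\Phi-\Phi_Y)(Y')\le C_2\Gamma^2|Y'-Y|_Y^2+1,\qquad Y'\in C_Y(1/2).
\end{equation}
We write $X^b_Y$ for the spaces attached to $Y,\xi,\tau'$, and $U_Y=e^{c_Y}U$.

\emph{Gluing the cells.} Let $\mathcal Y\subset\cD$ be a maximal family such that the cells $C_Y(1/4\Gamma)$ are disjoint. It is finite, and the cells $C_Y(1/\Gamma)$ cover $\cD$. By comparison of volumes, the $C_Y(2/\Gamma)$ have bounded overlap, and the $C_Y(1/2)$ have overlap $O(\Gamma^{n+1})$. We order $\mathcal Y$ and put
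\[
\eta_Y=\chi_{Y,1/\Gamma}\prod_{Y'<Y}(1-\chi_{Y',1/\Gamma}),\qquad\chi_Y=\chi_{Y,1/8},\qquad\chi_Y'=\chi_{Y,1/4}-\chi_{Y,1/16}.
\]
Then $\sum\eta_Y=1$ on $\cD$, $\Gamma^{-2}\eta_Y$ is adapted to $Y$, and $\chi_Y=1$ on the support of $\eta_Y$. Also $\chi_Y'=1$ on the support of the derivatives of $\chi_Y$. Define
\[
N_Y=\|U_Y\chi_Yg\|_{X_Y^{1/2}},\qquad N_Y'=\|U_Y\chi_Y'g\|_{X_Y^{1/2}},\qquad\cN^2=\sum_{Y\in\mathcal Y}N_Y^2<\infty .
\]
The commutator $[\cF,\chi_Y]$ is the multiplication by a matrix of size $O(\mu^{1/2}\wt V^{1/2})$. Since $Q\ge\mu$, \eqref{potV} shows that it is bounded from $X_Y^{1/2}$ to $X_Y^{-1/2}$. Thus \eqref{ineqg} and Lemmas~\ref{local} and~\ref{pot} give
\begin{equation}\label{NY}
N_Y\lesssim N_Y'+\|\chi_Ye^{\Phi_Y}f\|+\ep N_Y+\ep R_Y,
\end{equation}
where $R_Y$ is the supremum of $\int|\vp|\,U_Y\big(\chi_Y\wt W|\nabla g|\big)$ over the unit ball of $X_Y^{1/2}$.

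To bound $N_Y'$, we write $\chi_Y'g=\sum_{Y'}\chi_Y'\eta_{Y'}\chi_{Y'}g$. If $\chi_Y'\eta_{Y'}\ne0$, the lengths $\ell_e$ at $Y$ and at $Y'$ are comparable. Each point of $\mathcal Y$ belongs to $O(\Gamma^{n+1})$ such pairs. As $\chi_Y'$ vanishes on $C_Y(1/16)$, \eqref{osc} shows that $e^{\Phi_Y}\lesssim e^{-c_3\Gamma}e^{\Phi_{Y'}}$ on the support of $\chi_Y'\eta_{Y'}$, with $c_3=c_2/256$. Now by \eqref{conj},
\[
\|U_Yh\|_{X_Y^1}^2=\|e^{\Phi_Y}\cL h\|^2+\mu^2\|e^{\Phi_Y}h\|^2+\sum_e\ell_e^{-2}\|e^{\Phi_Y-s}\,e\cdot\nabla h\|^2,
\]
an expression in which the weight is not differentiated. Hence $U_Y\chi_Y'\eta_{Y'}U_{Y'}^{-1}$ has norm $O(\Gamma^2e^{-c_3\Gamma})$ from $X^b_{Y'}$ to $X^b_Y$ for $b=0$ and $b=1$, and by interpolation for $b=1/2$. By Schur's test,
\[
\Big(\sum_YN_Y'^2\Big)^{1/2}\lesssim\Gamma^{n+3}e^{-c_3\Gamma}\cN .
\]
We fix $\Gamma$ so large that this term can be absorbed in \eqref{NY}. From now on $e^{\Phi_Y}\approx e^\Phi$ on $C_Y(1/2)$. For small $\ep$ we obtain
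\begin{equation}\label{glue}
\|e^\Phi g\|\lesssim\cN\lesssim\|e^\Phi f\|+\ep\mathcal R,\qquad\mathcal R^2:=\sum_YR_Y^2 .
\end{equation}

\emph{The choice of $k$.} It remains to find $k$ such that $\mathcal R\lesssim\cN$. By \eqref{potG}, a term $G(\pi x)h$ in an upper bound for $\wt W|\nabla g|$ contributes $O(K^{-\alpha/4}\|G\|_q\|e^\Phi h\|)$ to $\mathcal R$. Moreover $|\nabla g|^2\le\sum_Y|\nabla(\chi_Yg)|^2$, so \eqref{potS} gives
\[
\|\one_S(\pi x)e^\Phi\nabla g\|\lesssim\min\big(\Lambda,1+\Lambda|S|^{1/q}\big)\cN .
\]
By definition of the cost, $\Lambda\|W\|_q\le(K/\Lambda)^{d/q}$, and in particular $\|W\|_q\le1$. If $K\le\Lambda$, we take $k=0$ and get $\mathcal R\lesssim\Lambda\|W\|_q\cN\le\cN$.

If $K>\Lambda$ and $g\ne0$, we use Lemma~\ref{wolff} of the Appendix in the variable $x/L\Lambda$, with $\eta=q\alpha/4$, for the measures $\big(\int e^{2\Phi|_{k=0}}|\nabla g|^2ds\big)dx$ and $W^qdz$. It provides $k$ with $|k|\le K/\Lambda$ and a compact set $Z\subset\R^n$ such that
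\[
\|\one_{Z^c}e^\Phi\nabla g\|\le K^{-1}\|e^\Phi\nabla g\|\lesssim\cN,\qquad|\pi Z|^{\frac1q}\|W\one_{\pi Z}\|_q\lesssim K^{\frac\alpha4}\Big(\frac\Lambda K\Big)^{\frac dq}\|W\|_q\le\frac{K^{\frac\alpha4}}\Lambda
\]
for all $\pi\in\cP$. Treating separately $x\in Z$ and $x\notin Z$, we find
\[
\mathcal R\lesssim K^{-\alpha/4}\sum_{\pi}\Big(\|W\one_{\pi Z}\|_q\big(1+\Lambda|\pi Z|^{1/q}\big)+\|W\|_q\Big)\cN\lesssim\cN .
\]
For small $\ep$, \eqref{glue} now gives $\|e^\Phi g\|\lesssim\|e^\Phi f\|$. Since $|\Theta|\lesssim K$ on $\cD$, the theorem is proved. \qed

\section{Proof of the strong unique continuation property}

We prove Theorem~\ref{sucp} in the first three steps and Corollary~\ref{pauli} in the last one. Let $L_0=512$. We fix an integer $i_0$ so large that $L=e^{i_0}/4$ satisfies
\begin{equation}\label{L}
e^{-2L_0}L^2/16\ge3(L_0+i_0+3),
\end{equation}
and we let $\ep,c$ be given by Theorem~\ref{carl} for this $L$.

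\subsection*{Step 1. Reduction to small potentials and to a zero of infinite order}

Let $\gamma\in\,]0,1[$ be a small constant, depending only on $n,m,\cP,p,q$. Given $x_0\in\Omega$, we replace $u$ by $u(x_0+r_0\,\cdot)$. We translate and rescale the potentials accordingly, restrict them to the unit ball, and divide them by $\ep$. We add up the translates of $V$, and those of $W$, which correspond to the various $\pi$, and finally we add $F^2$ to $V$. For $r_0$ small, we arrive at $u\in H^1(B_1)$ with
\begin{equation}\label{norm}
|\Delta u+\ep\cF u|\le\ep\big(\wt V|u|+\wt W|\nabla u|\big),\qquad F^2\le V,\qquad\|V\|_p+\|W\|_q\le\gamma .
\end{equation}
By uniform integrability, the same $r_0$ works for all $x_0$ in a compact subset of $\Omega$.

Sobolev's inequality in the variables $\pi x$ gives
\begin{equation}\label{form}
\int(\wt V+\wt W^2)|h|^2\lesssim\gamma\int|\nabla h|^2,\qquad h\in H_0^1(B_1).
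\end{equation}
Testing \eqref{norm} against $u$ times the square of a cutoff, we deduce Caccioppoli's inequality
\begin{equation}\label{cacc}
r\|\nabla u\|_{L^2(B_r)}\lesssim\|u\|_{L^2(B_{2r})},\qquad r\le1/2 .
\end{equation}
Suppose that $0$ is a density point of $\{u=0\}$. Then the inequalities of H\"older and Sobolev, together with \eqref{cacc}, give $\|u\|_{L^2(B_r)}\le o(1)\|u\|_{L^2(B_{2r})}$ as $r\to0$. By iteration, $u$ vanishes to infinite order at $0$. This is the argument of de Figueiredo and Gossez~\cite{FG}, also used in~\cite{G2}. So in both cases of the theorem we may assume that $u$ vanishes to infinite order at $0$.

\subsection*{Step 2. The Carleman inequality at each scale}

Let $\Lambda$ be large and $\mathcal T=(\N+\frac12)\cap[\Lambda^2,2\Lambda^2]$. For $\tau\in\mathcal T$ and integers $j\ge0$, we put
\[
\phi_\tau=\Big(\tau+\frac n2\Big)s-\frac{\Lambda^2e^{2s}|x|^2}4,\qquad I_j(\tau)=\|e^{\phi_\tau}u\|_{L^2([j,j+1]\times B_1)} .
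\]
Since $u$ vanishes to infinite order, $I_j(\tau)\to0$ as $j\to\infty$. Hence $I(\tau)=\max_jI_j(\tau)$ is attained.

Let $\rho_j=e^{-j}/\Lambda$. The function $u_j=u(\rho_j\,\cdot)$ satisfies \eqref{norm} on $B_{1/\rho_j}$, with the potentials $\rho_j^2V(\rho_j\,\cdot)$, $\rho_jW(\rho_j\,\cdot)$ and $\rho_jF(\rho_j\,\cdot)$. Let $\cK_j$ be their cost, computed with the standard dyadic grid dilated by $1/\rho_j$. By scaling,
\[
\cK_j=\Lambda^2\,\frac{\Sigma(\lambda_j)}{\lambda_j}+\Lambda^2\big(e^{-\alpha j}\|W\|_q\big)^{q/d},\qquad\lambda_j=\Lambda^2e^j,
\]
where $\Sigma$ refers to $V$, $F$ and the standard grid. Proposition~\ref{cost} gives
\begin{equation}\label{total}
\sum_{j\ge0}\cK_j\lesssim\gamma\Lambda^2 .
\end{equation}
In particular $\cK_j\le c\Lambda^2$ if $\gamma$ is small.

Let $j\ge j_*:=L_0+i_0+1$. Let $\theta$ be a Lipschitz function with values in $[0,1]$, supported in $[-L_0,L_0]$ and equal to $1$ on $[0,1]$. We claim that for large $\Lambda$, uniformly in $j$, $\theta$ and $\tau\in\mathcal T$,
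\begin{equation}\label{three}
I_j(\tau)\le C(\cK_j)\Big(\|\theta'(s-j)e^{\phi_\tau}u\|_{L^2(\R\times B_1)}+e^{-\Lambda^2}I(\tau)\Big).
\end{equation}
To see this, apply Theorem~\ref{carl} to $g=\theta(s)\beta(2|x|/L\Lambda)u_j(x)$. Then return to the original variable $x$ and shift $s$ by $j$, which turns $\Phi_{0,\tau}$ into $\phi_\tau$ up to an additive constant. The derivative of $\theta$ gives the first term of \eqref{three}. The cutoff in $x$ produces two errors.

The first is a term in $f$ supported in $\{|s-j|\le L_0,\ Le^{-j}/2\le|x|\le Le^{-j}\}$. By \eqref{form} and \eqref{cacc}, its unweighted $L^2$ norm is $O(\|u\|_{L^2(B_{4Le^{-j}})})$. On its support,
\[
\phi_\tau\le(\tau+n/2)(j+L_0)-\Lambda^2e^{-2L_0}L^2/16,
\]
whereas $\phi_\tau\ge(\tau+n/2)(j-i_0-1)-\Lambda^2/4$ on $[j-i_0-1,j-i_0]\times B_{4Le^{-j}}$. By \eqref{L} and $\tau+n/2\le3\Lambda^2$, its weighted norm is $O(e^{-2\Lambda^2}I_{j-i_0-1}(\tau))$.

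The second is the part of $I_j(\tau)$ where $|x|\ge Le^{-j}/2$. There $\phi_\tau(s,x)\le\phi_\tau(s-1,x)-2\Lambda^2$, so this part is at most $e^{-2\Lambda^2}I_{j-1}(\tau)$. This proves \eqref{three}.

\subsection*{Step 3. Proof that $u=0$}

Let $r_*=e^{-j_*-2}$, and suppose that $u$ does not vanish identically on $B_{r_*}$. We have
\begin{align*}
I_{j_*+1}(\tau)&\ge e^{(\tau+n/2)(j_*+1)-\Lambda^2/4}\|u\|_{L^2(B_{r_*})},\\
I_j(\tau)&\le e^{(\tau+n/2)j_*}\|u\|_{L^2(B_1)}\qquad\text{for }j<j_* .
\end{align*}
Hence, for large $\Lambda$, the sets $\mathcal T_j=\{\tau\in\mathcal T:I_j(\tau)=I(\tau)\}$ with $j\ge j_*$ cover $\mathcal T$. We show that $\#\mathcal T_j\lesssim\cK_j$ for these $j$.

Suppose that $\cK_j\le1$ and $\tau\in\mathcal T_j$. We choose $\theta$ with $|\theta'|\le2/L_0$. The first norm in \eqref{three} is at most $(2/L_0)(2L_0)^{1/2}I(\tau)=I(\tau)/8$. So $1\le1/2+4e^{-\Lambda^2}$, which is absurd. Thus $\mathcal T_j$ is empty.

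Suppose that $\cK_j>1$ and that $\mathcal T_j$ contains $\tau_1$ and $\tau_2\ge\tau_1+2h$, where $h$ is a positive integer. Let $\tau=\tau_1+h$. For $i>j$,
\[
I_i(\tau)\le e^{-(\tau_2-\tau)i}I_i(\tau_2)\le e^{-(\tau_2-\tau)i}I_j(\tau_2)\le e^{-h(i-j-1)}I_j(\tau).
\]
In the same way, using $\tau_1$, we get $I_i(\tau)\le e^{-h(j-i-1)}I_j(\tau)$ for $i<j$. In particular $I(\tau)=I_j(\tau)$. We choose $\theta$ equal to $1$ on $[-1,2]$, supported in $[-2,3]$, with $|\theta'|\le1$. Since $h\le\Lambda^2$, \eqref{three} gives $1\le3e^{C\cK_j-h}$. So $h\lesssim\cK_j$, and therefore $\#\mathcal T_j\lesssim\cK_j$.

With \eqref{total} we conclude that
\[
\Lambda^2-1\le\#\mathcal T\lesssim\sum_j\cK_j\lesssim\gamma\Lambda^2 .
\]
The constants do not depend on $\gamma$ or $u$, so this is false for $\gamma$ small and $\Lambda$ large. Hence $u=0$ on $B_{r_*}$.

In the original variables, $u$ vanishes on the ball of radius $r_*r_0$ around each of its zeros of infinite order, and $r_0$ is locally uniform. The set of these zeros is therefore open and closed in $\Omega$. This proves Theorem~\ref{sucp}. \qed

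\subsection*{Step 4. The Pauli Hamiltonian}

We take $n=dN$, and let $\cP$ consist of the maps $x\mapsto x_l$ and $x\mapsto(x_k-x_l)/\sqrt2$. If $d=3$, expanding either kinetic energy gives $-\Delta$, an operator of the form $-\cF$ with $F\lesssim|A|$, and the terms $|A(x_l)|^2$. As $|A|^2\in L^{3/2}\loc$, Theorem~\ref{sucp} applies directly.

If $d\ne3$, we may assume $r<\infty$, so that $q=r$ satisfies \eqref{q}. Decreasing $p$ if $d=2$, we also have $q\ge2p$. Let $R>0$ be so large that $(B_R)^N$ contains the point of vanishing, or a part of positive measure of the zero set. The Helmholtz decomposition gives $A\one_{B_R}=A'+\nabla\vartheta$, with $A',\nabla\vartheta\in L^q(\R^d)$, $\vartheta$ real and $\operatorname{div}A'=0$. By Sobolev's inequality in each variable $x_l$, multiplication by $\exp(\pm i\sum_l\vartheta(x_l))$ preserves $H^1\loc$, and the weak equation extends to compactly supported test functions in $H^1$. So $u=\exp(i\sum_l\vartheta(x_l))\Psi$ solves $H^N(v,A',B)u=0$ in $(B_R)^N$. Since $\operatorname{div}A'=0$, this implies $|\Delta u|\le\wt V|u|+\wt W|\nabla u|$, with $W=2|A'|$ and some $V\in L^p\loc$. As $|u|=|\Psi|$, Theorem~\ref{sucp} shows that $\Psi=0$ in $(B_R)^N$. Letting $R\to\infty$ proves Corollary~\ref{pauli}. \qed

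\appendix
\section{A concentration lemma for projections}

The following is a variant of Wolff's lemma \cite[Lemma 1]{W92}. It controls several projections of the concentration set at the same time, at the price of a factor $K^\eta$. The notation of this appendix is independent of the rest of the paper, except for $\cP$.

\begin{lemma}\label{wolff}
Let $\varrho\ne0$ be a finite positive measure on $\overline{B_1}\subset\R^n$, and $\mathfrak m$ a finite positive measure on $\R^d$. Let $K\ge2$ and $\eta>0$. There are $k\in\overline{B_K}$ and a compact set $Z\subset\overline{B_1}$ such that
\[
\int_{Z^c}e^{k\cdot z}d\varrho\le K^{-2}\int e^{k\cdot z}d\varrho,\qquad\sum_{\pi\in\cP}|\pi Z|\,\mathfrak m(\pi Z)\le C_{n,\cP,\eta}\,K^{\eta-d}\,\mathfrak m(\R^d).
\]
\end{lemma}

\begin{proof}
Below, $k$ ranges over $\overline{B_K}$ and $z$ over $\overline{B_1}$. Put
\begin{gather*}
f(k)=\ln\int e^{k\cdot z}d\varrho,\qquad f^*(z)=\max_k\big(k\cdot z-f(k)\big),\\
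D(k,z)=f(k)+f^*(z)-k\cdot z\ge0 .
\end{gather*}
The function $D$ is continuous, it is convex and $2$-Lipschitz in $k$, and
\begin{equation}\label{four}
D(k',z)=D(k',z')+D(k,z)-D(k,z')-(k'-k)\cdot(z-z').
\end{equation}
Using a $1$-net of $\overline{B_K}$, we see that $\int e^{f^*}d\varrho\le C_nK^n$, with $C_n\ge1$. So if $T=\ln(C_nK^{n+2})$, the set $Z_k=\{z:D(k,z)\le T\}$ satisfies the first inequality of the lemma, for every $k$. We look for $k$ such that it satisfies the second one.

\emph{Selection of sections.} Consider the convex sets $S(z,t)=\{k:D(k,z)\le t\}$. Given $k_0$, let $\mathcal V(t)$ be the supremum of the volumes of those $S(z,t)$ which contain $k_0$. Since $D(k_0,\nabla f(k_0))=0$, we have $1\lesssim\mathcal V(t)\lesssim K^n$ for $t\ge1$. Let $b=4n+6$, and let $i_1$ be a large integer depending on $n$ and $\eta$. By the pigeonhole principle, there is $t=b^iT$ with $0\le i<i_1$ such that
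\[
\mathcal V(bt)\lesssim M\,\mathcal V(t),\qquad M:=K^{n/i_1}.
\]
Choose $S=S(z_0,t)\ni k_0$ with $|S|\ge\mathcal V(t)/2$. By John's theorem, $k_1+O\subset S\subset k_1+nO$ for a point $k_1$ and an ellipsoid $O$ centered at $0$. We call $k_1+O/2$ the core of $S$.

Let $k$ be in the core, and let $D(k,z)\le t$. We claim that
\begin{equation}\label{core}
|h\cdot(z-z_0)|\le4t\ \text{ for }h\in O,\qquad S(z,bt)\subset k_1+CM\,O .
\end{equation}
The first bound follows from \eqref{four} with $z'=z_0$ and $k'=k\pm h/2\in S$. Inserting it in \eqref{four}, we get $D(k',z)\le2t+4(n+1)t=bt$ for all $k'\in S$. So $S(z,bt)$ contains $S$, and in particular $k_0$. Its volume is therefore $O(M|O|)$. A convex set of this volume which contains $k_1+O$ lies in $k_1+CM\,O$. This proves \eqref{core}.

\emph{Covering.} Among the cores obtained as $k_0$ varies, we select a maximal disjoint family, taking the finitely many values of $t$ in decreasing order. The family is finite, because the volumes are bounded below. Let $\mathcal G$ be its union. The core of any of our sections $S(z',t')$ meets a selected core $k_1+O/2$ with $t\ge t'$. By \eqref{core}, $S(z',t')\subset k_1+CM\,O$. These dilated ellipsoids thus cover $\overline{B_K}$, and $|\mathcal G|\gtrsim M^{-n}K^n$.

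\emph{Averaging.} Fix $\pi\in\cP$, a point $y\in\R^d$, and a translate $\Pi$ of the range of $\pi^*$. Let $\mathcal A=\{k\in\mathcal G\cap\Pi:y\in\pi Z_k\}$. Take $k\in\mathcal A$, lying in the core $k_1+O/2$, and put $O_\pi=\{h\in\R^d:\pi^*h\in O\}$. By the first part of \eqref{core}, $\pi Z_k$ lies in a translate of $4t$ times the polar of the ellipsoid $O_\pi$. So $|\pi Z_k|\,|O_\pi|\lesssim T^d$.

If $k'\in\mathcal A$, there are $z\in Z_k$ and $z'\in Z_{k'}$ with $\pi z=\pi z'=y$. Then $(k'-k)\cdot(z-z')=0$, and \eqref{four} gives $D(k',z)\le2T$. By the second part of \eqref{core}, $k'-k\in(CM+1)\,\pi^*O_\pi$. Hence the $d$-dimensional measure of $\mathcal A$ satisfies $|\mathcal A|\,|\pi Z_k|\lesssim(MT)^d$ for every $k\in\mathcal A$, and so
\[
\int_{\mathcal G\cap\Pi}|\pi Z_k|\,\one_{\pi Z_k}(y)\,dk\lesssim(MT)^d .
\]
The set of pairs $(k,y)$ with $y\in\pi Z_k$ is compact, so we may integrate in $y$ against $\mathfrak m$, and then over the translates $\Pi$. Summing over $\pi$, we obtain
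\[
\frac1{|\mathcal G|}\int_{\mathcal G}\sum_{\pi\in\cP}|\pi Z_k|\,\mathfrak m(\pi Z_k)\,dk\lesssim M^{n+d}\,T^d\,K^{-d}\,\mathfrak m(\R^d).
\]
For $i_1$ large enough we have $M^{n+d}T^d\lesssim K^\eta$, and some $k\in\mathcal G$ has the required property.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CR} P. Caro and K. M. Rogers, \emph{Global uniqueness for the Calder\'on problem with Lipschitz conductivities}, Forum Math. Pi 4 (2016), e2.
\bibitem{Cs} M. A. Csirik, \emph{Unique continuation for the Pauli-Fierz Hamiltonian}, arXiv:2611.23062 (2026).
\bibitem{E} L. Escauriaza, \emph{Carleman inequalities and the heat operator}, Duke Math. J. 104 (2000), 113--127.
\bibitem{EV} L. Escauriaza and L. Vega, \emph{Carleman inequalities and the heat operator II}, Indiana Univ. Math. J. 50 (2001), 1149--1169.
\bibitem{FG} D. G. de Figueiredo and J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations 17 (1992), 339--346.
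\bibitem{G1} L. Garrigue, \emph{Unique continuation for many-body Schr\"odinger operators and the Hohenberg-Kohn theorem}, Math. Phys. Anal. Geom. 21 (2018), 27.
\bibitem{G2} L. Garrigue, \emph{Unique continuation for many-body Schr\"odinger operators and the Hohenberg-Kohn theorem. II. The Pauli Hamiltonian}, Doc. Math. 25 (2020), 869--898.
\bibitem{Geo} V. Georgescu, \emph{On the unique continuation property for Schr\"odinger Hamiltonians}, Helv. Phys. Acta 52 (1979), 655--670.
\bibitem{HT} B. Haberman and D. Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J. 162 (2013), 497--516.
\bibitem{HK} P. Hohenberg and W. Kohn, \emph{Inhomogeneous electron gas}, Phys. Rev. 136 (1964), B864--B871.
\bibitem{JK} D. Jerison and C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985), 463--494.
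\bibitem{KT01} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. 54 (2001), 339--360.
\bibitem{KT05} H. Koch and D. Tataru, \emph{$L^p$ eigenfunction bounds for the Hermite operator}, Duke Math. J. 128 (2005), 369--392; numbering as in arXiv:math/0402261.
\bibitem{LBP} A. Laestadius, M. Benedicks and M. Penz, \emph{Unique continuation for the magnetic Schr\"odinger equation}, arXiv:1710.01403.
\bibitem{Lieb} E. H. Lieb, \emph{Density functionals for Coulomb systems}, Int. J. Quantum Chem. 24 (1983), 243--277.
\bibitem{SS} M. Schechter and B. Simon, \emph{Unique continuation for Schr\"odinger operators with unbounded potentials}, J. Math. Anal. Appl. 77 (1980), 482--492.
\bibitem{Si} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982), 447--526.
\bibitem{W90} T. H. Wolff, \emph{Unique continuation for $|\Delta u|\le V|\nabla u|$ and related problems}, Rev. Mat. Iberoamericana 6 (1990), 155--200.
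\bibitem{W92} T. H. Wolff, \emph{A property of measures in $\R^N$ and an application to unique continuation}, Geom. Funct. Anal. 2 (1992), 225--284.
\bibitem{W94} T. H. Wolff, \emph{A counterexample in a unique continuation problem}, Comm. Anal. Geom. 2 (1994), 79--102.
\end{thebibliography}
\end{document}
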